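\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Levy}{\Coll(\omega,{<}\lambda)}
\newcommand{\ADL}{\mathsf{AD}^{L(\R)}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title[Presaturated towers and universally Baire sets]{Presaturated towers, determinacy and universally Baire sets}
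\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be an inaccessible limit of heights of presaturated towers. The towers need not be stationary towers, nor related to each other. We prove that the L\'evy collapse of $\lambda$ forces determinacy in $L(\R)$. Suppose also that $\lambda$ is Mahlo, or that $V_\lambda^\#$ exists, or that Tanno's hypothesis holds for a single critical point. Then every set of reals in $L(\R)$ is $\lambda$-universally Baire and determined, and forcing of size less than $\lambda$ does not change the theory of $L(\R)$ with real parameters.
\end{abstract}

\maketitle

\section{Introduction}

Woodin cardinals act on $L(\R)$ through the generic embeddings that stationary towers provide. The basic result is the following.

\begin{theorem}[Woodin; see \cite{Lar,StDM}]\label{woodin}
If $\lambda$ is a limit of Woodin cardinals and there is a measurable cardinal above $\lambda$, then every set of reals in $L(\R)$ is $\lambda$-universally Baire.
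\end{theorem}

It is natural to ask whether the embeddings suffice without the Woodin cardinals. Let $\I^\kappa_\mu$ be the tower of non-stationary ideals on $\Pow_\kappa(V_\alpha)$ for $\kappa\le\alpha<\mu$. Two results in this direction are known.

\begin{theorem}[Matsubara--Usuba \cite{MU}]\label{mu}
Suppose that $\lambda$ is weakly compact and $\I^{\omega_1}_\lambda$ is precipitous. Then the sets of reals in $L(\R)$ are Lebesgue measurable and have the Baire and perfect set properties.
\end{theorem}

\begin{theorem}[Tanno \cite{Tan}]\label{tanno}
Suppose that $\lambda$ is inaccessible and that unboundedly many successor cardinals $\kappa<\lambda$ satisfy
\begin{itemize}
\item[$(*)_\kappa$] $\I^\kappa_\lambda$ is presaturated, and so is $\I^\kappa_\mu$ for unboundedly many inaccessible $\mu<\lambda$.
\end{itemize}
Then the sets of reals in $L(\R)$ are $\lambda$-universally Baire.
\end{theorem}

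Tanno's proof rests on the towers of height $\lambda$ and on their factorization, which he derives from special features of the non-stationary ideal. He asks whether his hypothesis gives generic absoluteness for $L(\R)$ \cite[Question 7.2]{Tan}.

We work with arbitrary towers. Call $\mu$ a \emph{presaturated height} if, for some successor cardinal $\kappa<\mu$, there is a presaturated $\kappa$-tower of height $\mu$. Every Woodin cardinal is a presaturated height.

\begin{theorem}\label{AD}
If $\lambda$ is an inaccessible limit of presaturated heights, then $\Levy$ forces $\ADL$.
\end{theorem}

From this we derive the main theorem.

\begin{theorem}\label{main}
Let $\lambda$ be an inaccessible limit of presaturated heights. Assume one of the following.
\begin{itemize}
\item[(a)] $\lambda$ is Mahlo.
\item[(b)] $V_\lambda^\#$ exists.
\item[(c)] $(*)_\kappa$ holds for at least one successor cardinal $\kappa<\lambda$.
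\end{itemize}
Then the following hold in $V$ and in every extension of $V$ by a poset of size less than $\lambda$.
\begin{enumerate}
\item Every set of reals in $L(\R)$ is $\lambda$-universally Baire.
\item $\ADL$ holds.
\item No poset of size less than $\lambda$ changes the theory of $L(\R)$ with real parameters.
\end{enumerate}
\end{theorem}

Case (c) contains Theorem \ref{tanno}, with one $\kappa$ in place of unboundedly many, and answers Tanno's question positively. Cases (a) and (b) assume no tower of height $\lambda$ and no factorization, and the critical points of the towers may be bounded or unbounded in $\lambda$. One presaturated height above $\lambda$ is enough for (b). We also strengthen Theorem \ref{mu}.

\begin{cor}\label{wc}
If $\lambda$ is weakly compact and $\I^{\omega_1}_\lambda$ is precipitous, then conclusions (1)--(3) of Theorem \ref{main} hold.
\end{cor}

Unlike Theorem \ref{woodin}, our results require $\lambda$ to be inaccessible. The singular case remains open.

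Theorem \ref{AD} is proved by Woodin's method of core model induction. The closest earlier results obtain $\ADL$ from generic absoluteness (Woodin, Steel \cite{St02}), from a saturated ideal together with stationary reflection \cite{SZ}, or from ideals with homogeneity properties \cite{SS,Wil,ASTWZ}. Our towers need not be homogeneous in any sense. We get homogeneity by working in a collapse extension, as in \cite{St05,BS}. A difficulty arises when the critical points are bounded, since the real parameter of the induction may then be too large for the embeddings to lift. Section 5 shows that the parameter can be replaced by a small one.

We quote the analysis of scales in $L(\R)$ and the core model theory of hybrid mice without proof. Under $(*)_{\omega_1}$, which the proof in \cite{Tan} also uses, we give a second proof of (1) and (3) that needs neither.

Section 2 collects facts on collapses and trees. Section 3 deals with towers and their embeddings. In Section 4 we prove that definable self-justifying systems consist of determined sets. Section 5 proves Theorem \ref{AD}, and Section 6 proves Theorem \ref{main} and Corollary \ref{wc}. Section 7 states what is left open.

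\section{Preliminaries}

We write $\R$ for $\omega^\omega$ and code finite and countable sequences of reals by reals. From now on $\lambda$ is inaccessible and $G$ is $\Levy$-generic over $V$. A poset is \emph{small} if it has size less than $\lambda$. A \emph{small extension} is a model $V[h]$, where $h\in V[G]$ is $V$-generic for a small poset.

We use the following standard facts freely; see \cite{Lar}. Every real of $V[G]$ lies in a small extension by some $\Coll(\omega,\delta)$. If $W$ is a small extension, then $V[G]$ is a $\Levy$-extension of $W$. So every subset of a set in $W$ that is definable in $V[G]$ from parameters in $W$ belongs to $W$. Every condition of a small poset of $W$ belongs to a $W$-generic filter in $V[G]$. Hence, to show that small posets force a statement, it suffices to consider generic filters in $V[G]$.

\begin{lemma}\label{meet}
Let $B$ be a nonempty set of reals that is definable in $V[G]$ from parameters in $V$. Then there is $\gamma<\lambda$ such that $B$ meets every small extension in which $\gamma$ is countable.
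\end{lemma}

\begin{proof}
Let $\chi$ define $B$. Some extension by some $\Coll(\omega,\delta)$ with $\delta<\lambda$ satisfies ``there is a real $y$ such that $\Levy$ forces $\chi(y)$''. By homogeneity, every extension by $\Coll(\omega,\delta)$ does. Put $\gamma=(2^\delta)^V$. A model in which $\gamma$ is countable contains a $V$-generic filter for $\Coll(\omega,\delta)$.
\end{proof}

For trees $S$ and $T$, the statements $x\in p[T]$, $p[T]\neq\emptyset$ and $p[S]\cap p[T]=\emptyset$ are absolute between transitive models.

\begin{definition}[\cite{FMW}]
A set $A\subseteq\R$ is \emph{$\lambda$-universally Baire} if there are trees $S$ and $T$ such that $p[S]=A$, $p[T]=\R\setminus A$, and every small poset forces $p[S]\cup p[T]=\R$.
\end{definition}

We regard every real as a code for a pair $(\varphi,x)$ consisting of a formula and a real. Then $\R^\#$ is the set of $(\varphi,x)$ such that $L(\R)\models\varphi(x,\vec c\,)$, where $\vec c$ is an increasing tuple of Silver indiscernibles. If $\R^\#$ exists, every element of $L(\R)$ is definable there from a real and finitely many indiscernibles. Set forcing does not add sharps of ground model sets.

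\begin{fact}[Solovay]\label{solovay}
If $\R^\#$ exists and $\ADL$ holds, then $\R^\#$ is the projection of an ordinal definable tree on $\omega\times\mathrm{Ord}$.
\end{fact}

This is the case $\mathcal M=\R^\#$ of the theorem in \cite{Cun} that $\Sigma_1(\mathcal M)$ has the scale property for every iterable real premouse $\mathcal M$ satisfying $\mathsf{AD}$.

\begin{definition}
A \emph{self-justifying system} is a sequence $\A=\langle A_i\mid i<\omega\rangle$ of sets of reals, together with a scale on each $A_i$, such that the complement of each $A_i$ and each prewellordering of its scale occur in $\A$.
\end{definition}

When we call such a system definable, we include its scales.

\section{Tower forcing}

Let $\kappa$ be a successor cardinal and let $\mu>\kappa$ be inaccessible. A \emph{$\kappa$-tower of height $\mu$} is a sequence $\I=\langle I_\alpha\mid\kappa\le\alpha<\mu\rangle$, where $I_\alpha$ is a fine, normal, $\kappa$-complete ideal on $\Pow_\kappa(V_\alpha)$ and is the projection of $I_\beta$ whenever $\alpha<\beta$. The positive sets form a poset $\PP_\I$, and we write $\QQ^\kappa_\mu$ for the poset of $\I^\kappa_\mu$.

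A generic filter $H\subseteq\PP_\I$ gives an ultrapower $j\colon V\to M$. The elements of $M$ have the form $j(f)(j[V_\alpha])$ with $\alpha<\mu$, and a set $X\subseteq\Pow_\kappa(V_\alpha)$ in $V$ belongs to $H$ if and only if $j[V_\alpha]\in j(X)$. The tower is \emph{precipitous} if $M$ is forced to be well-founded, and \emph{presaturated} if $\mu$ is forced to remain regular.

\begin{fact}[see \cite{For} and {\cite[Section 3]{Tan}}]\label{closure}
If $\I$ is presaturated, then $M$ is well-founded and closed under ${<}\mu$-sequences in $V[H]$. The critical point of $j$ is $\kappa$, and $j(\kappa)=\mu$.
\end{fact}

\begin{lemma}\label{lift}
Let $\I$ be a presaturated $\kappa$-tower of height $\mu$, where $\kappa=\rho^+$. Let $g\times H$ be generic for $\Coll(\omega,\rho)\times\PP_\I$. Then the ultrapower map extends to an elementary embedding $j\colon V[g]\to M[g]$ with critical point $\omega_1^{V[g]}$. The model $M[g]$ is closed under $\omega$-sequences in $V[g][H]$, and $\omega_1^{V[g][H]}=\mu$.
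\end{lemma}

\begin{proof}
The map lifts because it fixes $\Coll(\omega,\rho)$ and all of its conditions. An $\omega$-sequence of elements of $M[g]$ in $V[H][g]$ is computed from $g$ and a partial function in $V[H]$ from $\Coll(\omega,\rho)\times\omega$ to names in $M$. This function has size at most $\rho$, so it lies in $M$. Finally $\kappa=\omega_1^{V[g]}$, and hence $\mu=\omega_1^{M[g]}=\omega_1^{V[g][H]}$.
\end{proof}

We call such a $j$ a \emph{tower embedding} of $V[g]$ of height $\mu$. If $\mu<\lambda$, then $j(\lambda)=\lambda$.

\begin{lemma}\label{sharps}
If $\mu$ is a presaturated height, then every $a\in V_\mu$ has a sharp.
\end{lemma}

\begin{proof}
Take $j$ as in Lemma \ref{lift}. For each real $x\in V[g]$, it restricts to a nontrivial embedding of $L[x]$ into itself. So every real of $V[g]$ has a sharp, and the same holds in $M[g]$. Since $a$ is coded by a real of $M[g]$, its sharp exists in $V[g][H]$, and hence in $V$.
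\end{proof}

The tower of height $\lambda$ in $(*)_\kappa$ will serve to produce one more sharp. For this we need two known results.

\begin{fact}[Tanno {\cite[Section 3]{Tan}}]\label{factor}
If $\mu<\lambda$ and $\I^\kappa_\mu$ is presaturated, then every $X\in\QQ^\kappa_\mu$ has an extension in $\QQ^\kappa_\lambda$ which forces that $\dot H\cap\QQ^\kappa_\mu$ is $V$-generic for $\QQ^\kappa_\mu$.
\end{fact}

\begin{fact}[Woodin; see {\cite[Section 3.1]{Lar}}]\label{symm}
Let $V'$ be a generic extension of $V$ in which $\lambda=\omega_1$ and every real is $V$-generic for a small poset. Then in a generic extension of $V'$ there is a $V$-generic $G'\subseteq\Levy$ such that $\R^{V[G']}=\R^{V'}$.
\end{fact}

\begin{lemma}\label{topsharp}
Assume $(*)_\kappa$, where $\kappa=\rho^+$. Then every extension $V[g][H]$ by $\Coll(\omega,\rho)\times\QQ^\kappa_\lambda$ satisfies the hypothesis of Fact \ref{symm}. Moreover, $\R^\#$ exists in $V[G]$.
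\end{lemma}

\begin{proof}
Let $j\colon V\to M$ be given by $H$. By Lemma \ref{lift}, $\lambda=\omega_1^{V[g][H]}$. A real $x$ of $V[H][g]$ has a $\Coll(\omega,\rho)$-name coded by a set $y\subseteq\rho$ in $V[H]$. Then $y\in M$, say $y=j(f)(j[V_\alpha])$. For $\xi<\rho$ we have
\[
\xi\in y\iff\{a\in\Pow_\kappa(V_\alpha)\mid\xi\in f(a)\}\in H.
\]
By Fact \ref{factor} and density, $H\cap\QQ^\kappa_\mu$ is generic for some $\mu\in(\alpha,\lambda)$. So $x\in V[H\cap\QQ^\kappa_\mu][g]$, which proves the first assertion.

By Lemma \ref{sharps}, $\R^\#$ exists in $V[g]$, and hence in $M[g]$. So the set $\sigma=\R^{V[g][H]}=\R^{M[g]}$ has a sharp. Take $G'$ as in Fact \ref{symm}. Then $\sigma^\#$ exists in a set generic extension of $V[G']$, and therefore in $V[G']$. By homogeneity, $\Levy$ forces that $\R^\#$ exists.
\end{proof}

The last lemma of this section is needed only for Corollary \ref{wc}. The relation between precipitousness and presaturation for these towers is studied in \cite{MU}; we include a proof of what we need.

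\begin{lemma}\label{precip}
If $\lambda$ is weakly compact and $\I^{\omega_1}_\lambda$ is precipitous, then $(*)_{\omega_1}$ holds.
\end{lemma}

\begin{proof}
Let $X\in\QQ^{\omega_1}_\lambda$, and let $D_n$, for $n<\omega$, be maximal antichains. Let $S$ be the set of countable $a\subseteq V_\lambda$ such that $a\cap\bigcup X\in X$ and, for every $n$, some $Z\in D_n\cap a$ satisfies $a\cap\bigcup Z\in Z$.

We show that $S$ is stationary. Fix $f\colon V_\lambda^{<\omega}\to V_\lambda$, a generic filter $H\ni X$ with ultrapower $j\colon V\to M$, and $Y_n\in H\cap D_n$. Choose increasing $\gamma_n<\lambda$ such that $V_{\gamma_n}$ is closed under $f$ and contains $X$ and $Y_n$. In $M$, consider the tree of finite sequences of triples $(\beta_n,a_n,Z_n)$ with the following properties.
\begin{itemize}
\item The ordinals $\beta_n<j(\lambda)$ increase.
\item $a_n\subseteq V_{\beta_n}^M$ is countable and closed under $j(f)$, and $a_n\cap V^M_{\beta_m}=a_m$ for $m<n$.
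\item $j(X)\in a_0$ and $a_0\cap\bigcup j(X)\in j(X)$.
\item $Z_n\in j(D_n)\cap a_n$ and $a_n\cap\bigcup Z_n\in Z_n$.
\end{itemize}
The triples $(j(\gamma_n),j[V_{\gamma_n}],j(Y_n))$ form a branch. As $M$ is well-founded, there is a branch in $M$. The union of its sets $a_n$ belongs to $j(S)$ and is closed under $j(f)$. So $S$ has a member closed under $f$.

By weak compactness, there is an inaccessible $\gamma<\lambda$ such that $X\in V_\gamma$ and $Y=S\cap V_\gamma$ is stationary in $\Pow_{\omega_1}(V_\gamma)$. Then $Y\le X$. By normality, every member of $\bigcup_nD_n$ compatible with $Y$ lies in $V_\gamma$.

The existence of such $Y$ and $\gamma$, for all $X$ and $\langle D_n\mid n<\omega\rangle$, implies that $\lambda$ keeps uncountable cofinality. All smaller ordinals become countable, so the tower is presaturated. The same existence statement is $\Pi^1_1$ over $V_\lambda$, so it reflects to unboundedly many inaccessible $\mu<\lambda$.
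\end{proof}

\section{Presaturation implies determinacy}

In this section $W$ is a small extension, and $\A=\langle A_i\mid i<\omega\rangle$ is a self-justifying system of $V[G]$ that is definable there from parameters in $W$. Let $T_i$ be the tree of the scale on $A_i$. Then $\langle T_i\mid i<\omega\rangle\in W$, and $p[T_i]=A_i$ in $V[G]$.

Let $a$ be transitive and countable in $V[G]$. The \emph{term relation} of $A_i$ at $a$ holds of a condition $q\in\Coll(\omega,a)$ and a name $\dot x$ for a real if $\dot x^h\in A_i$ for comeager many $h$ below $q$. Suppose that $a$ lies in a small extension $W'\supseteq W$. The $W'$-generic filters are comeager in $V[G]$, so the relation holds exactly when $q$ forces $\dot x\in p[T_i]$ over $W'$.

Let $F$ be the term relation operator of $\A$. Thus $F$-premice are built like ordinary premice, except that successor steps also feed in the term relations of the sets $A_i$. We write $L^F_\lambda(a)$ for the $F$-premouse of height $\lambda$ over $a$ that has no extenders. In every small extension $W'\supseteq W$, one fixed formula defines $F\rest V_\lambda^{W'}$ from $\langle T_i\mid i<\omega\rangle$.

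By Woodin's term condensation lemma for self-justifying systems, $F$ has condensation, and it determines itself on generic extensions. Core model theory relativizes to such operators. For the general theory see \cite[Section 1.3]{SS} and \cite[Chapter 2]{Wil}, with the corrected formulation of condensation in \cite{ST}. For its use in core model inductions see \cite{St05,BS,SZ,TW}. We need the next three facts from the relativized theory.

The first concerns $F^\#(a)$, the least active iterable $F$-mouse over $a$. It relativizes Kunen's theorem and the basic theory of sharps.

\begin{fact}\label{Fsharp}
The following hold in $W$ and its small extensions.
\begin{enumerate}
\item If there is a nontrivial elementary embedding of $L^F_\lambda(a)$ into itself with critical point above the rank of $a$, then $F^\#(a)$ exists.
\item The existence and the value of $F^\#(a)$ are unaffected by small forcing.
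\item For countable $a$, the relation $N=F^\#(a)$ is uniformly definable over $(\HC,\in,F\rest\HC)$.
\end{enumerate}
\end{fact}

\begin{fact}[$K^F$ existence dichotomy]\label{dich}
Work in $W$, and suppose that $V_\lambda$ is closed under $F^\#$. Then one of the following holds.
\begin{enumerate}
\item $M_1^{F,\#}$ exists. This is a countable $F$-mouse $N$ with a Woodin cardinal $\delta$ and an $(\omega_1+1)$-iteration strategy whose iterates are $F$-premice. For each $i$, the term relation of $A_i$ gives a $\Coll(\omega,\delta)$-name $\tau_i\in N$ such that
\[
k(\tau_i)^h=A_i\cap N'[h]
\]
for every countable iteration $k\colon N\to N'$ and every $N'$-generic $h\subseteq\Coll(\omega,k(\delta))$.
\item The core model $K^F$ of $V_\lambda$ exists, is iterable, and has no Woodin cardinal.
\end{enumerate}
\end{fact}

\begin{fact}[Steel]\label{steel}
In case (2) of Fact \ref{dich}, no small forcing over $W$ adds a generic ultrapower $j\colon W\to M$ with critical point $\omega_1^W$ such that $M$ is closed under $\omega$-sequences in the extension and $j(F)$ agrees with $F$.
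\end{fact}

For ordinary mice, Facts \ref{dich} and \ref{steel} come from \cite{CMIP}; the latter is Theorem 7.1 there, on generic almost huge embeddings. The measurable cardinal assumed in \cite{CMIP} is removed in \cite{JS}. The hypothesis on $j(F)$ ensures that $j(K^F)$ is an $F$-mouse.

We also use the following theorem.

\begin{fact}[Neeman \cite{Nee}]\label{neeman}
Let $N$ be a countable $(\omega_1+1)$-iterable model with a Woodin cardinal $\delta$, and let $A\subseteq\R$. Suppose that $\tau\in N$ is a $\Coll(\omega,\delta)$-name with $k(\tau)^h=A\cap N'[h]$ for all countable iterations $k\colon N\to N'$ and all $N'$-generic $h\subseteq\Coll(\omega,k(\delta))$. Then $A$ is determined.
\end{fact}

The next lemma verifies the hypothesis on $j(F)$. It takes the place of a homogeneity assumption on the tower.

\begin{lemma}\label{agree}
Let $W'\supseteq W$ be a small extension. Let $j\colon W'\to M$ be a tower embedding of height less than $\lambda$, given by a generic filter in $V[G]$. Then $j(F)$ agrees with $F$ on $V_\lambda^M$.
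\end{lemma}

\begin{proof}
Work in $V[G]$. Applying $j$ pointwise to branches shows that $A_i=p[T_i]\subseteq p[j(T_i)]$ for every $i$. Let $A_k$ be the complement of $A_i$. The projections of $T_i$ and $T_k$ are disjoint in $W'$. So those of $j(T_i)$ and $j(T_k)$ are disjoint in $M$, and hence in $V[G]$. It follows that $p[j(T_i)]=A_i$.

For $a\in V_\lambda^M$, the $M$-generic filters on $\Coll(\omega,a)$ are comeager. So the term relations that $M$ computes from $j(T_i)$ are those of $A_i$.
\end{proof}

\begin{theorem}\label{key}
Let $\kappa=\rho^+$, and suppose that there is a presaturated $\kappa$-tower of height less than $\lambda$. Suppose also that the presaturated $\kappa'$-towers, for successor cardinals $\kappa'\ge\kappa$, have heights cofinal in $\lambda$. Let $W=V[g]$ be a small extension by $\Coll(\omega,\rho)$, and let $\A$ be as above. Then every $A_i\cap W$ is determined in $W$.
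\end{theorem}

\begin{proof}
We first show that $V_\lambda^W$ is closed under $F^\#$. Let $a\in V_\lambda^W$ be transitive. Choose a presaturated $(\rho')^+$-tower of height $\mu$, with $\rho'\ge\rho$ and $|a|^W<\mu<\lambda$. The product $\Coll(\omega,\rho)\times\Coll(\omega,\rho')$ is equivalent to $\Coll(\omega,\rho')$. So there is a small extension $W'\supseteq W$ with a tower embedding $j\colon W'\to M\subseteq W'[H]$ of height $\mu$, where $H\in V[G]$.

Let $b\in\HC^{W'}$ be transitive. By Lemma \ref{agree}, $j$ restricts to a nontrivial embedding of $L^F_\lambda(b)$ into itself. By Fact \ref{Fsharp}(1) and (2), $F^\#(b)$ exists in $W'$. So $M$ satisfies that $\HC$ is closed under $j(F)^\#$. We have $\HC^M=\HC^{W'[H]}$, and $j(F)$ agrees with $F$ there. By Fact \ref{Fsharp}(3), $\HC^{W'[H]}$ is closed under $F^\#$. It contains $a$, so $F^\#(a)$ exists in $W$ by Fact \ref{Fsharp}(2).

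Now apply Fact \ref{dich}. The given $\kappa$-tower yields a tower embedding of $W$ itself. By Lemmas \ref{lift} and \ref{agree} and Fact \ref{steel}, case (2) is impossible. So case (1) holds, and Fact \ref{neeman} gives the conclusion.
\end{proof}

\section{The first failure of determinacy}

We use the hierarchy $J_\alpha(\R)$ of \cite{St83}, with a constant for $\R$ in the language. Every element of $J_\alpha(\R)$ is $\Sigma_1$-definable there from a real and a finite set of ordinals. A $\Sigma_1$-elementary substructure $X$ collapses to some $J_{\bar\alpha}(X\cap\R)$.

Suppose that $\ADL$ fails. Let $\alpha$ be least such that $J_{\alpha+1}(\R)$ contains an undetermined set. Write $\bS_n$, $\bP_n$ and $\bD_n$ for the boldface pointclasses defined over $J_\alpha(\R)$. When $\alpha=1$ we read these as $\bS^1_n$, $\bP^1_n$ and $\bD^1_n$; the arguments below then apply to second order arithmetic, with no ordinal parameters.

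\begin{fact}[Kechris--Woodin \cite{KW}, Martin, Steel \cite{St83}]\label{scales}
There is $m\ge1$ such that the following hold.
\begin{enumerate}
\item Some partial map from $\R$ onto $J_\alpha(\R)$ is $\Sigma_m$-definable over $J_\alpha(\R)$ with parameters.
\item $\bS_m$ has the scale property.
\item $\bS_{n+1}=\exists^\R\bP_n$ for all $n\ge m$.
\end{enumerate}
\end{fact}

Indeed, $\alpha$ ends a $\Sigma_1$-gap, and all sets in $J_\alpha(\R)$ are determined. The Kechris--Woodin transfer theorem excludes strong gaps and admissible one-point gaps. So either $\alpha$ begins a gap and $J_\alpha(\R)$ is inadmissible, or $\alpha$ ends a weak gap. These cases are treated in Sections 2 and 3 of \cite{St83}. The same case analysis is used in \cite{St05,SS}.

\begin{lemma}\label{sjs}
There is $n\ge m$ such that $\bS_n$ has the scale property and some self-justifying system of $\bD_n$ sets has an undetermined first member $A_0$.
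\end{lemma}

\begin{proof}
Let $n$ be the least number of the form $m+2k$ such that $\bD_n$ contains an undetermined set $A_0$. For $l<k$ the $\bD_{m+2l}$ sets are determined. So the periodicity theorems \cite[6C.2, 6C.3]{Mos} carry the scale property from $\bS_{m+2l}$ to $\exists^\R\forall^\R\bS_{m+2l}=\bS_{m+2l+2}$. Hence $\bS_n$ has the scale property.

The prewellorderings of a $\bS_n$-scale on a $\bD_n$ set are $\bD_n$. Starting from $A_0$, close under complements and under the prewellorderings of such scales, in $\omega$ steps.
\end{proof}

\emph{For the rest of this section, assume that $\ADL$ fails in $V[G]$.} Fix $\alpha$ and $n$ as computed there.

We define a universal $\bS_n$ set without parameters. Well-order the finite sets of ordinals by letting $s<t$ when $\max(s\mathbin{\triangle}t)\in t$. Let $s$ be least such that, for some $\Sigma_n$ formula $\psi$ and some real $w$, the formula $\psi(\cdot,\cdot,s,w)$ defines over $J_\alpha(\R)$ a partial map from $\R$ onto $J_\alpha(\R)$. If $e$ codes a $\Sigma_n$ formula $\varphi$ and a real $y$, put
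\[
U_e=\{x\in\R\mid J_\alpha(\R)\models\varphi(s,y,x)\}.
\]
Let $U=\{(e,x)\mid x\in U_e\}$. Then $U\in\bS_n$, and every $\bS_n$ set is a section $U_e$.

With the integer $n$ fixed, this is a definition in $L(\R)$ without parameters. We write $U^W$ for the set that it defines in $L(\R)^W$, using the values of $\alpha$ and $s$ computed there. If these do not exist, $U^W=\emptyset$. Without a superscript, $U$ means $U^{V[G]}$.

A real $c$ can list indices $e_i$ for $i<\omega$, and specify which of them are meant to give the complement of $U_{e_i}$ and the prewellorderings of a scale on $U_{e_i}$. Write $A^c_i$ for $U_{e_i}$, and let $\mathsf S(c)$ say that these data form a self-justifying system. Complementation, the preorder axioms, well-foundedness and the limit property of scales are all universal statements about reals and sequences of reals. Therefore
\[
\mathsf S(c)\iff\forall y\in\R\ \theta(c,y),
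\]
where $\theta$ is arithmetical in the predicate $U$.

\begin{lemma}\label{condense}
There is $\gamma<\lambda$ such that every small extension $W$ in which $\gamma$ is countable has the following properties.
\begin{enumerate}
\item There is $c\in W$ such that $\mathsf S(c)$ holds in $V[G]$ and $A^c_0\cap W$ is undetermined in $W$.
\item $U^W=U\cap W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $V[G]$, and fix $\psi$ as in the definition of $s$. Consider the triples $(w,d,c)$ of reals such that
\begin{itemize}
\item $\psi(\cdot,\cdot,s,w)$ defines a partial map $f$ from $\R$ onto $J_\alpha(\R)$,
\item $U_d$ codes the sequence of prewellorderings of a scale on $U$,
\item $\mathsf S(c)$ holds and $A^c_0$ is undetermined.
\end{itemize}
They form a definable set, which is nonempty by Lemma \ref{sjs}. Take $\gamma$ from Lemma \ref{meet}. Given $W$, fix such a triple in $W$, and put $\sigma=\R\cap W$.

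The tree of the scale coded by $d$ is definable from $d$. So it lies in $W$, and it projects to $U$. By absoluteness of well-foundedness,
\begin{equation}\label{basis}
\text{if $e\in\sigma$ and $U_e\neq\emptyset$, then $U_e\cap\sigma\ne\emptyset$.}
\end{equation}

Let $\tau\in\sigma$ be a strategy for either player in the game with payoff $A^c_0$. The set of plays that follow $\tau$ and are lost by that player is nonempty. It is a section $U_e$ with $e\in\sigma$, because $c$ supplies indices for both $A_0^c$ and its complement. By \eqref{basis}, $\tau$ is not winning in $W$. This proves the first assertion.

For the second, let $X=f[\sigma]$.

\medskip
\noindent\textbf{Claim 1.} $X\prec_{\Sigma_n}J_\alpha(\R)$, $s\in X$ and $X\cap\R=\sigma$.

\smallskip
\noindent\textbf{Proof of Claim 1.} Let $B$ be a nonempty subset of $J_\alpha(\R)$ that is $\Sigma_n$-definable from $s$ and elements of $X\cup\sigma$. Each parameter from $X$ is $\Sigma_n$-definable from $s$, $w$ and a real in $\sigma$. So $f^{-1}[B]$ is a nonempty section $U_e$ with $e\in\sigma$, and $B$ meets $X$ by \eqref{basis}. The Tarski--Vaught test gives elementarity. Taking $B$ to be a singleton gives $s\in X$ and $\sigma\subseteq X$. Finally, if $x\in X\cap\R$, then $\{x\}$ is a section $U_e$ with $e\in\sigma$, so $x\in\sigma$. \hfill$\blacksquare$

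\medskip
Let $\pi\colon J_{\bar\alpha}(\sigma)\to J_\alpha(\R)$ invert the collapse of $X$, and let $\pi(\bar s)=s$. The structure $J_{\bar\alpha}(\sigma)$ is a level of $L(\R)^W$.

\medskip
\noindent\textbf{Claim 2.} The values of $\alpha$ and $s$ computed in $W$ are $\bar\alpha$ and $\bar s$.

\smallskip
\noindent\textbf{Proof of Claim 2.} The statement that every set of reals is determined is $\Pi_1$. It holds in $J_\alpha(\R)$, and hence in $J_{\bar\alpha}(\sigma)$. The set $A^c_0\cap\sigma$ is definable over $J_{\bar\alpha}(\sigma)$ and is undetermined in $W$. So $\bar\alpha$ is as claimed.

By elementarity, $\psi(\cdot,\cdot,\bar s,w)$ defines a partial map from $\sigma$ onto $J_{\bar\alpha}(\sigma)$. Suppose that a $\Sigma_n$ formula $\psi'(\cdot,\cdot,t,w')$ does so too, where $t<\bar s$ and $w'\in\sigma$. Say that this map sends $y_0$ to $\bar s$. That $\psi'$ defines a partial function is a $\Pi_n$ statement, so $\pi$ preserves it. Thus, in $J_\alpha(\R)$,
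\[
f(y)=v\iff\exists u\,\bigl(\psi'(y_0,u,\pi(t),w')\wedge\psi(y,v,u,w)\bigr).
\]
So $f$ is $\Sigma_n$-definable from $\pi(t)$ and a real. Since $\pi(t)<s$, this contradicts the choice of $s$. \hfill$\blacksquare$

\medskip
By Claim 2 and the $\Sigma_n$-elementarity of $\pi$, we have $U^W=U\cap W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AD}]
We derive a contradiction from the failure of $\ADL$ in $V[G]$. Fix $\gamma$ as in Lemma \ref{condense}. Let $E$ be the set of successor cardinals $\kappa$ for which there is a presaturated $\kappa$-tower of height less than $\lambda$.

\medskip
\noindent\textbf{Case 1.} $E$ is unbounded in $\lambda$.

Choose $\rho\ge\gamma$ with $\rho^+\in E$, and let $W$ be a small extension by $\Coll(\omega,\rho)$. Take $c\in W$ from Lemma \ref{condense}(1). The system coded by $c$ is definable in $V[G]$ from $c$, and $A^c_0\cap W$ is undetermined in $W$. This contradicts Theorem \ref{key}.

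\medskip
\noindent\textbf{Case 2.} $E$ is bounded in $\lambda$.

Since $\lambda$ is regular, there is a single $\kappa=\rho^+$ such that the presaturated $\kappa$-towers have heights cofinal in $\lambda$. Let $W$ be a small extension by $\Coll(\omega,\rho)$.

Consider any tower embedding $j\colon W\to M\subseteq W[H]$ of height $\mu\in(\gamma,\lambda)$, with $H\in V[G]$. We have $L(\R)^M=L(\R)^{W[H]}$, and $\gamma$ is countable in $W[H]$. So $j(U^W)=U\cap W[H]$ by Lemma \ref{condense}(2). As $j$ fixes reals,
\begin{equation}\label{elem}
(\R\cap W,\ U^W)\prec(\R\cap W[H],\ U\cap W[H])
\end{equation}
as structures for second order arithmetic with a predicate. In particular $U^W=U\cap W$.

The formula $\mathsf S$ is universal, so it passes down from $V[G]$. By Lemma \ref{condense}(1), the right-hand structure in \eqref{elem} therefore satisfies ``there is $c$ such that $\mathsf S(c)$ holds and $A^c_0$ is undetermined''. Fix $c\in W$ that witnesses this in the left-hand structure.

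We claim that $\mathsf S(c)$ holds in $V[G]$. Otherwise $B=\{y\mid\neg\theta(c,y)\}$ is nonempty in $V[G]$. Apply Lemma \ref{meet} to $B$, with $W$ as the ground model, to get $\gamma'<\lambda$. Choose a tower embedding of $W$ as above, of height greater than both $\gamma$ and $\gamma'$. Then $B$ meets $W[H]$, so $\mathsf S(c)$ fails in the right-hand structure of \eqref{elem}. It holds in the left-hand one, which is impossible.

So $c$ codes a self-justifying system of $V[G]$ that is definable from a parameter in $W$, and $A^c_0\cap W$ is undetermined in $W$. Again this contradicts Theorem \ref{key}.
\end{proof}

\section{Main Theorem}

The following standard argument reduces the main theorem to finding one tree.

\begin{lemma}\label{tree}
Suppose that $\R^\#$ exists in $V[G]$ and equals $p[T]$ there, for a tree $T\in V$. Let $W$ be a small extension. Then there is an elementary embedding from $L(\R)^W$ into $L(\R)^{V[G]}$, and every set of reals in $L(\R)^W$ is $\lambda$-universally Baire in $W$.
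\end{lemma}

\begin{proof}
Work in $V[G]$, and put $\sigma=\R\cap W$. Let $X$ be the class of elements of $L(\R)$ that are definable there from indiscernibles and a real in $\sigma$. Every set of reals $B\in X$ has the form $\{y\mid(\varphi,\langle x,y\rangle)\in\R^\#\}$ with $x\in\sigma$. So $B$ is the projection of a tree in $W$, and $B$ meets $\sigma$ if it is nonempty. Applying this to singletons gives $X\cap\R=\sigma$.

Suppose that $L(\R)\models\exists v\,\varphi(v,a)$, where $a\in X$. Let $B$ be the set of reals $y$ such that some witness is ordinal definable from $y$ in $L(\R)$. Then $B\in X$ is nonempty, so it contains some $y\in\sigma$. The least witness that is ordinal definable from $y$ lies in $X$. Hence $X\prec L(\R)$, and collapsing $X$ gives an elementary embedding $\pi\colon L(\sigma)\to L(\R)$.

Let $A\in L(\sigma)$ be a set of reals. Both $\pi(A)$ and its complement lie in $X$, so they are the projections of trees $S_0,S_1\in W$. In $W$ these trees project to $A$ and $\sigma\setminus A$. Their projections cover the reals of every small extension of $W$. So they witness that $A$ is $\lambda$-universally Baire in $W$.
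\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First assume (b) or (c). Then $\R^\#$ exists in $V[G]$. Under (c) this is Lemma \ref{topsharp}. Under (b) it holds because $\R^{V[G]}\in L(V_\lambda)[G]$ and the indiscernibles for $L(V_\lambda)$ remain indiscernibles for $L(V_\lambda)[G]$.

By Theorem \ref{AD} and Fact \ref{solovay}, $\R^\#$ is the projection of an ordinal definable tree in $V[G]$. This tree lies in $V$, so Lemma \ref{tree} applies to every small extension $W$. It gives (1) directly, and its embedding transfers $\ADL$ from $V[G]$ to $W$. If $W\subseteq W'$ are small extensions, then $L(\R)^W$ and $L(\R)^{W'}$ both agree with $L(\R)^{V[G]}$ on statements about reals of $W$. This gives (3).

Now assume (a). The limits of presaturated heights form a club in $\lambda$, so unboundedly many of them are inaccessible. Every such $\nu<\lambda$ satisfies (b), by Lemma \ref{sharps}. Hence the theorem holds for unboundedly many $\nu<\lambda$ in place of $\lambda$, which gives (2) and (3).

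For (1), let $A\in L(\R)$ be a set of reals in a small extension. For all sufficiently large such $\nu$, choose trees $S_\nu$ and $T_\nu$ witnessing that $A$ is $\nu$-universally Baire. The disjoint sum of the $S_\nu$ and the disjoint sum of the $T_\nu$ witness that $A$ is $\lambda$-universally Baire.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wc}]
Combine Lemma \ref{precip} with case (c) of Theorem \ref{main}.
\end{proof}

Under $(*)_{\omega_1}$, the tree for Lemma \ref{tree} can be built directly. This proves (1) and (3) in that case, and in Corollary \ref{wc}, without Fact \ref{solovay} or Sections 4 and 5. The method is Woodin's tree production argument, as in \cite{Lar,Tan}. We apply it to truth in the L\'evy collapse, which is absolute between small extensions by homogeneity. That is why one critical point suffices.

\begin{prop}
Assume $(*)_{\omega_1}$. Then there is a tree $T\in V$ such that $p[T]=\R^\#$ in $V[G]$.
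\end{prop}

\begin{proof}
By Lemmas \ref{sharps} and \ref{topsharp}, $\R^\#$ exists in $V$ and in $V[G]$. Let $\Psi(x)$ say that $\Levy$ forces $x\in\R^\#$.

Let $H\subseteq\QQ^{\omega_1}_\lambda$ be generic, with ultrapower $j\colon V\to M$. Let $h\in V[H]$ be $V$-generic for some $\Coll(\omega,\gamma)$ with $\gamma<\lambda$. By Lemma \ref{topsharp}, $\R^M$ is the set of reals of a $\Levy$-extension of $V$, and hence of one of $V[h]$. So for every real $x\in V[h]$,
\begin{equation}\label{correct}
V[h]\models\Psi(x)\iff x\in(\R^\#)^M.
\end{equation}

Fix an uncountable $\gamma<\lambda$ and a name $\dot x$ for a real in $\PP=\Coll(\omega,\gamma)$. Put $\beta=\gamma+\omega$. Say that a countable set $a\subseteq V_\beta$ \emph{produces} a real $x$ if there is a descending sequence $\langle q_k\mid k<\omega\rangle$ in $\PP\cap a$ such that
\begin{itemize}
\item $q_0\Vdash\Psi(\dot x)$, and $q_k\Vdash\dot x\rest k=x\rest k$ for all $k$,
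\item the sequence meets every dense open subset of $\PP$ that belongs to $a$.
\end{itemize}

Suppose that stationarily many $a$ produce a real outside $\R^\#$, and take $H$ containing this stationary set. Then, in $M$, the set $j[V_\beta]$ produces a real $x\notin(\R^\#)^M$ with respect to $j(\dot x)$. The preimages of the conditions $q_k$ generate a $V$-generic filter $h$ such that $x=\dot x^h$ and $V[h]\models\Psi(x)$. This contradicts \eqref{correct}.

So there is $f\colon V_\beta^{<\omega}\to V_\beta$ such that countable sets closed under $f$ produce only elements of $\R^\#$. Let $T_{\gamma,\dot x}$ be the tree of attempts to build, with a fixed bookkeeping, a real $x$, an enumeration of a set $a$ closed under $f$, and a sequence witnessing that $a$ produces $x$. Let $T$ be the disjoint sum of these trees, over all $\gamma$ and all nice names $\dot x$.

In $V$ we have $p[T]\subseteq\R^\#$, so $p[T]$ contains no two codes $(\varphi,y)$ and $(\neg\varphi,y)$. By absoluteness of well-foundedness, this remains true in $V[G]$. In $V[G]$, every $x\in\R^\#$ has the form $\dot x^h$ with $V[h]\models\Psi(x)$. The corresponding $V_\beta$ is countable there, is closed under $f$, and produces $x$. So $\R^\#\subseteq p[T]$ in $V[G]$. Since $\R^\#$ is a complete theory, equality follows.
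\end{proof}

\section{Questions}

Being a limit of presaturated heights is not by itself enough for Theorem \ref{main}. In the canonical inner model $M_\omega$, the supremum of the Woodin cardinals is such a limit, while the reals have a well-ordering in $L(\R)$; see \cite{StOut}. The exact counterpart of Theorem \ref{woodin} would be a positive answer to the following question.

\begin{question}
Let $\lambda$ be a singular limit of presaturated heights, and suppose that $V_\lambda^\#$ exists. Is every set of reals in $L(\R)$ $\lambda$-universally Baire?
\end{question}

Our proof does not cover this case. The analysis of scales in Section 5 uses dependent choice, and we do not know that it holds in the $L(\R)$ of the symmetric collapse of a singular $\lambda$. By Lemma \ref{sharps} and the argument for case (a), a positive answer would also settle the next question.

\begin{question}
Does the conclusion of Theorem \ref{main} hold for every inaccessible limit of presaturated heights, without (a), (b) or (c)?
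\end{question}

\end{document}
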